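\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\adj}{adj}
\newcommand{\TN}{\mathrm{TN}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Osc}{\mathrm{Osc}}
\numberwithin{equation}{section}
\title{Sign changes and real powers of oscillatory matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every real power $A^t$, $t>n-2$, of an oscillatory matrix of order
$n\ge2$ is totally positive, and the bound is sharp. We give a short
proof of this theorem of Xie by counting sign changes. In a suitable
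basis $u,Au,\ldots,A^{n-1}u$, a vector supported on the first $q<n$
positions has at most $q-1$ sign changes in its coordinates. A
vanishing corner minor of $A^t$ would therefore give a function
$P(z)-z^tQ(z)$ with $n$ positive zeros and at most $n-1$ sign changes
in its coefficients, which Descartes' rule forbids. The proof needs
no expansion or estimate of a determinant.
\end{abstract}

\section{Introduction}

We call a real matrix totally positive (TP) when its minors of every
order are positive, and totally nonnegative (TN) when none of them is
negative. A square TN matrix is oscillatory when one of its positive
integer powers is TP. In order $n$ the three classes are denoted by
$\TP_n$, $\TN_n$ and $\Osc_n$. By a theorem of Gantmacher and Krein
\cite{GK}, the eigenvalues of $A\in\Osc_n$ are simple and positive.
For any real function $f$ on $(0,\infty)$ we may thus define $f(A)$
by applying $f$ to the eigenvalues and keeping the eigenvectors. The
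critical exponent problem asks how large a real number $t$ must be,
in terms of $n$ alone, to ensure that $A^t$ is TP.

The corresponding problem for the entries of a doubly nonnegative
matrix was studied by Johnson, Lins, and Walch \cite{JLW}, who
applied Descartes' rule of signs to the entries of $A^t$ as functions
of $t$. Guillot, Khare, and Rajaratnam \cite[Corollary~2.3]{GKR}
showed that the answer there is $n-2$. For TP matrices, Johnson and
Walch \cite[Theorems~3.8--3.9]{JW} showed that a threshold exists and
is at least $n-2$. Xie \cite[Theorem~2.1]{Xie} recently proved that
it equals $n-2$, and that the same threshold holds for all
oscillatory matrices.

Xie's proof reduces the theorem, by connectedness, to the corner
minors of $A^t$. Nearly all the work concerns these minors
\cite[Sections~3--4]{Xie}. An induction through auxiliary TP
matrices, using strict interlacing, gives the signs of certain minors
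of a matrix of residues. Two Cauchy--Binet expansions and the
Cauchy--Vandermonde formula then express a corner minor through
determinants of divided differences, and these are expanded in turn
into generalized Vandermonde determinants. Finally, a uniform
comparison with the exponent $n-1$ carries strict positivity from TP
matrices to their oscillatory limits.

We keep the connectedness step and replace the rest by one bound on
sign changes, Proposition~\ref{coordinates}. Connectedness requires
only that the corner minors do not vanish. It is therefore enough to
exclude a null vector, and no formula for the minors is needed. An
upper bound on sign changes also survives passage to a limit, so
oscillatory matrices require no estimate. As in
\cite[Lemma~4.1]{Xie}, the hypothesis on $t$ serves to separate two
groups of exponents.

The proof of the bound combines two known devices. The first is that
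a zero in the last component costs a trajectory of a totally positive
system one sign change. See Schwarz \cite{Schwarz} for continuous
time and Alseidi, Margaliot, and Garloff \cite{AMG} for discrete
time. The second is the repeated replacement of a list of vectors by
positive combinations of neighbors. This is how Lane and Riesenfeld
\cite{LR} and de Boor and DeVore \cite{dBD} prove variation
diminution for B-splines.

\section{Real powers and the main result}\label{mainsec}

Throughout, $n\ge2$. The submatrix of $M$ in rows $a,\ldots,b$ and
columns $c,\ldots,d$ is written $M[a:b,c:d]$. We put
\[
 V_q=\{x\in\mathbb R^n:x_{q+1}=\cdots=x_n=0\},\qquad 1\le q<n.
\]

\subsection{The critical exponent}

\begin{theorem}[{\cite[Theorem~2.1]{Xie}}]\label{main}
If $A\in\Osc_n$ and $t>n-2$, then $A^t\in\TP_n$. The range is best
possible: there is $J\in\Osc_n$ such that $J^{n-2}$ has a zero entry
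and $J^t$ has a negative entry whenever $n-3<t<n-2$.
\end{theorem}

The exact sets of exponents follow as in \cite{Xie}. A nonsingular TN
matrix has positive eigenvalues, and $A^t$ then means
$\exp(t\log A)$ with the principal logarithm. This is continuous in
$(A,t)$.

\begin{corollary}[{\cite[Corollary~2.2]{Xie}}]\label{sets}
Put $T=\mathbb Z_{\ge0}\cup[n-2,\infty)$. The map $A\mapsto A^t$
sends the nonsingular matrices of $\TN_n$ into $\TN_n$ exactly for
$t\in T$. It sends $\TP_n$ into $\TP_n$ exactly for
$t\in T\setminus\{0\}$, and $\Osc_n$ into $\TP_n$ exactly for
$t>n-2$.
\end{corollary}

\subsection{Sign changes and classical facts}

For a finite real sequence $x$, let $s^-(x)$ be the number of sign
changes among its nonzero terms. Let $s^+(x)$ be the largest number
of sign changes obtainable by giving a sign to each zero term. If $x$
is not identically zero, then
\begin{equation}\label{ends}
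 s^-(x)\le s^+(x),\quad
 \text{with strict inequality if $x$ begins or ends with a zero.}
\end{equation}
For $f(z)=\sum_{i=1}^m c_iz^{a_i}$ with real exponents
$a_1<\cdots<a_m$, put $s^-(f)=s^-(c_1,\ldots,c_m)$.

Besides the simplicity and positivity of the eigenvalues, we use the
following textbook results.

\begin{enumerate}
\item[(F1)] \emph{Variation diminution} \cite[Theorem~3.3]{Pinkus}.
If $A\in\TP_n$ and $x\ne0$, then $s^+(Ax)\le s^-(x)$. If equality
holds and both $x_1$ and $(Ax)_1$ are nonzero, these two numbers have
the same sign.

\item[(F2)] \emph{Descartes' rule for real exponents} \cite{Jameson}.
If the $c_i$ are not all zero, then $f$ has at most $s^-(f)$ zeros in
$(0,\infty)$, counted with multiplicity.

\item[(F3)] \emph{The corner test} \cite[Theorem~3.1.10]{FJ}.
A matrix $M\in\TN_n$ is TP if the corner minors
$\det M[n-p+1:n,1:p]$ and $\det M[1:p,n-p+1:n]$ are nonzero for
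$1\le p\le n$.

\item[(F4)] \emph{Density} \cite[Chapter~2]{Pinkus}.
The closure of $\TP_n$ is $\TN_n$.
\end{enumerate}

For the sharpness example we also need that a nonsingular TN matrix
with positive subdiagonal and superdiagonal is oscillatory
\cite[Chapter~5]{Pinkus}.

Section~\ref{basissec} proves the bound on sign changes, using only
integer powers of $A$. Section~\ref{powersec} deduces
Theorem~\ref{main} and Corollary~\ref{sets}.

\section{Coordinates in a cyclic basis}\label{basissec}

We represent the vectors of $V_{n-1}$ by polynomials of degree at
most $n-2$. The aim is to show that the polynomials representing
$V_q$ have fewer than $q$ sign changes.

\begin{lemma}\label{cyclic}
For $A\in\Osc_n$ there is a unique $u\in\mathbb R^n$ with
\begin{equation}\label{udef}
 (A^ku)_n=0\quad(0\le k\le n-2),\qquad (A^{n-1}u)_n=1.
\end{equation}
It depends continuously on $A$, and $u,Au,\ldots,A^{n-1}u$ is a basis
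of $\mathbb R^n$.
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, the kernel of the linear map
$x\mapsto((A^kx)_n)_{k=0}^{n-1}$ is invariant under $A$. If it were
nonzero, it would contain a real eigenvector $x$, and $x_n=0$.
Choosing $m$ with $A^m\in\TP_n$, we would get
$s^+(x)=s^+(A^mx)\le s^-(x)$ from (F1), contrary to \eqref{ends}.
The map is therefore invertible, which gives existence, uniqueness
and continuity of $u$. The matrix $[(A^{k+j}u)_n]_{k,j=0}^{n-1}$ has
ones on its antidiagonal and zeros above it. Its columns are the
images of the vectors $A^ju$, so these vectors are independent.
\end{proof}

The first $n-1$ basis vectors lie in $V_{n-1}$ and hence span it.
Each $x\in V_{n-1}$ thus determines a unique real polynomial $P_x$
with
\begin{equation}\label{Pdef}
 x=P_x(A)u,\qquad \deg P_x\le n-2.
\end{equation}

The next lemma finds the signs of a vector of $V_q$ whose orbit has
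last component zero at $q$ consecutive times, one of which is time
zero.

\begin{lemma}\label{orbit}
Let $A\in\TP_n$ and $1\le j\le q<n$. Suppose that $0\ne v\in V_q$ and
\begin{equation}\label{range}
 (A^kv)_n=0\qquad\text{for all integers $k$ with }1-j\le k\le q-j.
\end{equation}
Then $s^-(v)=q-j$, $s^+(v)=n-j$, and $(-1)^{q-j}v_1v_q>0$.
\end{lemma}

\begin{proof}
If $k$ and $k+1$ both lie in the range \eqref{range}, then (F1) and
\eqref{ends} give
\[
 s^-(A^{k+1}v)<s^+(A^{k+1}v)\le s^-(A^kv)<s^+(A^kv).
\]
So both counts fall at every step in this range. They lie between $0$
and $n-1$, and there are $j-1$ steps before $k=0$ and $q-j$ steps
after it. Hence $s^+(v)\le n-j$ and $s^-(v)\ge q-j$.

Put $v'=(v_1,\ldots,v_q)$. The $n-q$ final zeros of $v$ add nothing
to $s^-$ and add $n-q$ to $s^+$. Therefore
\[
 q-j\le s^-(v)=s^-(v')\le s^+(v')=s^+(v)-(n-q)\le q-j,
\]
and equality holds throughout. By \eqref{ends}, $v_1$ and $v_q$ are
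nonzero, and $q-j$ sign changes separate them.
\end{proof}

\begin{proposition}\label{coordinates}
If $A\in\Osc_n$, $1\le q<n$, and $x\in V_q$, then $s^-(P_x)\le q-1$.
\end{proposition}

\begin{proof}
Assume first that $A$ is TP. For $q=n-1,n-2,\ldots,1$ in turn, we
construct a basis $v^1,\ldots,v^q$ of $V_q$ such that
\begin{enumerate}
\item[(a)] $v^j$ satisfies \eqref{range} and has positive first
component;
\item[(b)] if $x=\sum_{j=1}^q c_jv^j$, then
$s^-(P_x)\le s^-(c_1,\ldots,c_q)$.
\end{enumerate}
The bound follows from (b), since $q$ numbers have at most $q-1$ sign
changes.

For $q=n-1$ take $v^j=A^{j-1}u$. Then \eqref{range} holds by
\eqref{udef}, and the $c_j$ in (b) are the coefficients of $P_x$. By
Lemma~\ref{orbit}, each $v^j$ has nonzero first component, and
\[
 s^+(Av^j)=s^+(v^{j+1})=n-1-j=s^-(v^j)\qquad(1\le j\le n-2).
\]
By the equality case of (F1), these first components have a common
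sign. Negating all the $v^j$ if necessary, we obtain (a) and keep
(b).

Suppose that the basis of $V_q$ has been constructed and $q\ge2$. By
(a) and Lemma~\ref{orbit}, the $q$th component of $v^j$ has sign
$(-1)^{q-j}$. Multiplying the basis vectors by positive numbers
preserves (a) and (b), so we may assume that this component equals
$(-1)^{q-j}$. The independent vectors
\[
 w^j=v^j+v^{j+1},\qquad 1\le j\le q-1,
\]
then lie in $V_{q-1}$ and form a basis of it. Their first components
are positive. For $1-j\le k\le q-1-j$, both $(A^kv^j)_n$ and
$(A^kv^{j+1})_n$ vanish, and hence so does $(A^kw^j)_n$. This is (a)
for the new basis.

To check (b), let $x=\sum_{j=1}^{q-1}d_jw^j$ and put $d_0=d_q=0$. The
coordinates of $x$ in the old basis are $c_j=d_{j-1}+d_j$. In the
sequence $d_0,c_1,d_1,\ldots,c_q,d_q$, every nonzero $c_j$ has the
sign of one of its neighbors. This sequence thus has $s^-(d)$ sign
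changes, and it contains $c$ as a subsequence. We get
$s^-(P_x)\le s^-(c)\le s^-(d)$, which completes the construction.

Now let $A$ be oscillatory. Fix $x\in V_q$ and approximate $A$ by TP
matrices, using (F4). By Lemma~\ref{cyclic}, the polynomials that
represent $x$ for these matrices converge coefficientwise to $P_x$.
Eventually they have the same sign as $P_x$ at each of its nonzero
coefficients, so $s^-(P_x)\le q-1$.
\end{proof}

\begin{example}
For the Pascal matrix $A=[\binom{i+j}{i}]_{i,j=0}^3$ one has
$56u=(14,-11,3,0)^T$. Up to positive factors, the construction gives
the following bases. Each vector $x$ is shown above the polynomial
$P_x/56$.
\[
\begin{array}{lccc}
 V_3:&(14,-11,3,0)&(6,1,-1,0)&(6,5,3,0)\\
     &1&z&z^2\\[2mm]
 V_2:&(32,-8,0,0)&(24,8,0,0)&\\
     &1+3z&3z+z^2&\\[2mm]
 V_1:&(56,0,0,0)&&\\
     &1+6z+z^2&&
\end{array}
\]
\end{example}

\section{Corner minors and the sharp threshold}\label{powersec}

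\begin{proof}[Proof of Theorem~\ref{main}]
Let $A\in\Osc_n$, $t>n-2$, and $p+q=n$ with $p,q\ge1$. Suppose that
the corner minor $\det A^t[q+1:n,1:p]$ is zero. Then there is a
nonzero $y\in V_p$ for which $x=A^ty$ lies in $V_q$. Put
\[
 f(z)=P_x(z)-z^tP_y(z),\qquad z>0.
\]
By \eqref{Pdef}, $f(A)u=x-A^ty=0$. Since $f(A)$ commutes with $A$, it
annihilates the whole basis of Lemma~\ref{cyclic}. Thus $f(A)=0$, and
$f$ vanishes at the $n$ distinct positive eigenvalues of $A$.

On the other hand, $\deg P_x\le n-2<t$, so every exponent in $P_x$ is
smaller than every exponent in $z^tP_y$. As $P_y\ne0$, the
coefficients of $f$ are not all zero, and
Proposition~\ref{coordinates} gives
\[
 s^-(f)\le s^-(P_x)+1+s^-(P_y)\le(q-1)+1+(p-1)=n-1.
\]
This contradicts (F2). The same argument for $A^T$ treats the
opposite corner, and $\det A^t>0$. Hence no corner minor of $A^t$
vanishes for $t>n-2$.

We now use connectedness as in \cite[Section~5]{Xie}. The set
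$\Omega=\{t>n-2:A^t\in\TP_n\}$ is open. By (F3) it coincides with
$\{t>n-2:A^t\in\TN_n\}$, so it is also closed in $(n-2,\infty)$. If
$m$ is a positive integer with $A^m\in\TP_n$, then $mn\in\Omega$,
because products of TP matrices are TP. Therefore
$\Omega=(n-2,\infty)$.

For sharpness we use a tridiagonal matrix, as do \cite{JW} and
\cite{Xie}. Let $S$ be the upper shift of order $n$ and put
$J=J_n=(I+S)(I+S)^T$. Both factors are nonsingular and TN, and $J$ is
tridiagonal with ones next to the diagonal. So $J$ is oscillatory,
and
\[
 h_n(t)=(J^t)_{n1}
\]
vanishes at $t=0,1,\ldots,n-2$ and equals $1$ at $t=n-1$. If
$\lambda_1,\ldots,\lambda_n$ are the eigenvalues of $J$, then
$h_n(t)$ is a linear combination of the $n$ powers
$z^{\log\lambda_i}$ of $z=e^t$. By (F2), the $n-1$ zeros just listed
are simple and there are no others. Thus $h_n$ is positive on
$(n-2,\infty)$, zero at $n-2$, and negative on $(n-3,n-2)$.
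\end{proof}

\begin{proof}[Proof of Corollary~\ref{sets}]
Theorem~\ref{main}, (F4) and continuity show that $A^t$ is TN when
$A$ is nonsingular TN and $t\ge n-2$. Positive integer powers
preserve $\TN_n$ and $\TP_n$, while $A^0=I$ is TN but not TP.
Together with the theorem, this gives sufficiency in all three
assertions.

Let $t\notin T$. Put $d=\lfloor t\rfloor+3\le n$ if $t>0$, and $d=2$
if $t<0$. The description of the zeros of $h_d$ gives $h_d(t)<0$ in
both cases. So the $t$th power of $J_d\oplus I_{n-d}$ has a negative
entry, and the same is true for all TP matrices close enough to
$J_d\oplus I_{n-d}$. This excludes $t$ in all three assertions. In
the last one, the integers $0,\ldots,n-2$ are excluded because they
are zeros of $h_n$.
\end{proof}

\section*{Concluding remarks}

Expanding the resolvent at infinity and using \eqref{udef} shows that
$P_x(z)=e_n^T\adj(zI-A)x$. Our polynomials are thus combinations of
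the adjugate entries that Xie studies by partial fractions, and
Proposition~\ref{coordinates} isolates the one property of these
entries on which the critical exponent depends. The expansions of
\cite{Xie} carry further information. They are used there for
quantitative bounds and for functions other than powers, and we have
not reproved those results.

The bases in the proof of Proposition~\ref{coordinates} were
suggested by de Boor's algorithm for a spline with integer knots, in
the geometric form where control points are intersections of
osculating flats \cite{Pottmann}. The hyperplanes $A^kV_{n-1}$ take
the place of the osculating hyperplanes at the knots, and the vectors
$A^ku$ take the place of the control points. In this picture the
number $n-2$ is the distance between the first and the last of the
$n-1$ consecutive integers $k$ for which $A^ku$ lies in $V_{n-1}$.

\end{document}
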